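# Pooled Feedback and Surplus Extraction in Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal revenue in Jehiel's (2011) problem of manipulative auction design. A seller randomizes among auction formats and discloses past bids without identifying their formats. Bidders best respond to the disclosed distributions, and a winner may walk away after seeing the price. For monotone formats, earlier work placed revenue between Myerson's optimum and the full surplus. We show that the supremum is the full surplus, and that one family of highest-bid-wins auctions approaches it uniformly over priors. With two bidders and $r$ formats, the smallest shortfall is of order $1/r$ for unrestricted formats and $1/\sqrt r$ for monotone formats. For deterministic monotone formats it is $(\kappa+o(1))/\ln r$, with an explicit $\kappa$. We also find the exponents for any larger number of bidders. A gap that is uniform in $r$ arises if no format lets the price depend on both the winner's bid and his rivals' bids.

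## 1 Introduction

Bidders in recurring auctions often learn about their competition from statistics supplied by the auctioneer. These statistics can be accurate and still mislead, because they may combine auctions held under different rules. Jehiel (2011) makes this choice of feedback part of the design problem. He shows that the seller can then earn more than in the optimal auction of Myerson (1981). He also finds that she earns less than the full surplus when bidders may quit ex post and the allocation and payment rules are monotone in bids. These bounds leave the optimal revenue undetermined, and we know of no later work that determines it.

How much of the bidders' information rent is safe from such a seller? The usual reduction to one direct mechanism is unavailable, since the bids made in each format shape the beliefs held in the others. We answer the question by constructing designs that exploit this dependence and by proving lower bounds that cover all designs.

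### 1.1 Overview of the Model

A seller offers one object to bidders with independent private values. She chooses several formats, the frequency of each, and which bid data to aggregate. A bidder knows the rules of the format he faces. He treats the aggregate distribution of past bids as the distribution of his rivals' current bids. In equilibrium, these aggregates are generated by the bidders' own best responses. Nobody pays more than his value, because the winner can refuse the deal.

### 1.2 Pooled Feedback and the Limits of Manipulation

We have three findings.

1. **The optimal revenue is the full surplus.** It is approached by deterministic monotone auctions whose rules do not depend on the prior (Theorem 1).
2. **Restrictions on formats govern the speed of approach.** The full surplus is never attained with finitely many formats. With two bidders, requiring monotonicity and then forbidding lotteries each slow the convergence (Theorems 2 and 3).
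3. **Simple pricing protects bidders.** If each monotone format bases the price only on the winner's bid or only on rival bids, revenue stays bounded away from the full surplus (Proposition 2).

The second finding confirms Jehiel's strict upper bound for each fixed number of formats. The first shows that, with monotonicity as in Definition 1, this bound cannot be read as a gap that holds uniformly over designs.

### 1.3 Related Literature

The model and the idea of pooling bids across formats are due to Jehiel (2011). The solution concept is the analogy-based expectation equilibrium of Jehiel (2005). Esponda (2008) studies feedback in first-price auctions, and Giordano (2026) studies a mediator who discloses only some statistics of a correlation device.

Our constructions promise rents in contingencies that the agent overweights. This idea is familiar from Crémer and McLean (1988) and Eliaz and Spiegler (2006). Lu and Zhang (2026) develop it for auctions with exogenously distorted beliefs. Here the distortion must come from actual bids, and it must favor the seller in almost all formats at once. Our lower bounds use the deviation of misreporting and then quitting, whose importance was shown by Compte and Jehiel (2009).

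Braverman, Mao, Schneider, and Weinberg (2018) and Cai, Weinberg, Wildenhain, and Zhang (2023) extract nearly the full surplus from mean-based learners. Their auctions change over time and rely on the learners' willingness to overbid. Our environment is stationary, and our bidders never make a loss.

## 2 Environment and Equilibrium Concept

### 2.1 Values and Formats

There are $n\ge2$ risk-neutral bidders with independent values $v_i\sim F_i$ on $[0,1]$. The seller values the object at zero. The *full surplus* is $R^F=\mathbb E[\max_i v_i]$. Every result except Theorem 1 uses the following assumption.

**Assumption 1.** Each $F_i$ has a continuous density $f_i\ge\underline f>0$ on $[0,1]$.

Bids belong to a Borel set $B\subseteq[0,\infty)$ chosen by the seller. A *format* consists of Borel functions $\varphi_i:B^n\to[0,1]$ and $P_i:B^n\to[0,\infty)$ with $\sum_i\varphi_i\le1$. At the bid profile $b$, bidder $i$ is offered the object with probability $\varphi_i(b)$ at the price $P_i(b)$. He buys if and only if the price is at most $v_i$. There are no other payments.

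**Definition 1.** A format is *monotone* if, for every $i$:

- $\varphi_i$ is nondecreasing in $b_i$ and nonincreasing in each rival bid;
- $P_i(b)\le P_i(b')$ whenever $b\le b'$ and $\varphi_i(b),\varphi_i(b')>0$.

It is *deterministic* if every $\varphi_i$ takes values in $\{0,1\}$.

### 2.2 Feedback and Equilibrium

A *design* consists of formats $(\varphi^k,P^k)_{k=1}^r$, positive frequencies $\lambda_k$ summing to one, and, for each bidder $i$, a partition of the bidder–format pairs $(j,k)$. Strategies may be mixed and depend on the format and the bidder's value.

Let $\mu_j^k$ be the distribution of $j$'s bid in format $k$. If $\alpha$ is the class of $i$'s partition containing $(j,k)$, then $i$ believes that this bid has distribution
$$G_{ij}^k=\frac{\sum_{(j',k')\in\alpha}\lambda_{k'}\mu_{j'}^{k'}}{\sum_{(j',k')\in\alpha}\lambda_{k'}}.$$
He regards rival bids as independent. With $G_i^k=\bigotimes_{j\ne i}G_{ij}^k$, his perceived payoff from bidding $b$ at value $v$ is
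$$u_i^k(v,b)=\int\varphi_i^k(b,x)\,\bigl(v-P_i^k(b,x)\bigr)^+\,dG_i^k(x).$$

**Definition 2.** A strategy profile is an *equilibrium* if, for every $i$ and $k$, bidder $i$'s bid almost surely maximizes $u_i^k(v_i,\cdot)$.

Feedback is *pooled* if every bidder's classes are the sets $\{j\}\times\{1,\dots,r\}$. The belief about $j$ is then the unconditional distribution $G_j$ of his bid. We write $K$ for the random format.

### 2.3 The Seller's Problem

The *shortfall* of an equilibrium is $R^F$ minus true expected revenue. Let $L^{\rm all}(r)$ be the infimum of the shortfall over all designs with at most $r$ formats and all their equilibria. Define $L^{\rm mon}(r)$ using only monotone formats, and $L^{\rm det}(r)$ using only deterministic monotone formats. Then
$$0\le L^{\rm all}(r)\le L^{\rm mon}(r)\le L^{\rm det}(r).$$

### 2.4 Discussion

All our constructions use pooled feedback, while all our lower bounds allow arbitrary partitions. The right to quit also applies after a deviation, which is why the payoff contains a positive part.

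Several constructions have finitely many bids. They can be run on an interval of bids by rounding down. Their prices also extend monotonically to losing profiles, by taking the supremum of the price over lower winning profiles, or zero if there are none.

## 3 Illustrative Example

Consider two bidders, pooled feedback, $B=[0,\infty)$, and $r\ge2$ equally likely formats. Fix increasing homeomorphisms $z_1,z_2$ of $\mathbb R$ with $z_j(0)=0$. In format $k$, a bid $b_j$ receives the *score* $z_j^{-1}(b_j-k)$. The higher score wins, with ties going to bidder 1.

The seller wants each score to equal the bidder's value. The disclosed distribution $G_j$ would then be the law of $K+z_j(v_j)$. For bidder $i$ facing rival $j$ in format $k$, define
$$W(t)=G_j\bigl([k,k+z_j(t)]\bigr),\qquad p(t)=t-\frac{\int_0^tW(u)\,du}{W(t)}\quad(0<t\le1).$$
Set $p(0)=0$, and $p(t)=1$ for $t>1$. A winner with score $t$ pays $p(t)$, except that the price is waived if his rival bids below $k$.

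**Proposition 1.** *These formats are deterministic and monotone.*

1. *Bidding $k+z_i(v_i)$ in format $k$ is an equilibrium. The allocation is efficient, and a winner with value $v$ keeps $\int_0^vW(u)\,du/W(v)$.*
2. *If $z_1(t)=z_2(t)=r^{t/2}-1$ on $[0,1]$, the shortfall is at most $4/\ln r+2/\sqrt r$.*

Three features of the example matter for what follows.

**(1) Almost every format can be misperceived in the same direction.** The bid distributions of the formats are translates of one another, so their average is nearly flat away from its ends. A flat distribution of bids is an exponentially increasing distribution of scores. A winner therefore thinks that a rival who bid at least $k$ was probably close behind him.

**(2) The waiver neutralizes low bids.** Much of the disclosed mass lies below $k$. A bidder who expected to pay $p(t)$ against those bids would lower his score. The waiver removes this motive, respects monotonicity, and is never triggered in equilibrium.

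**(3) The example is tailored to the prior.** Its prices depend on $F_1$ and $F_2$, and it describes only one equilibrium. We next give a prior-free design with a guarantee across equilibria.

## 4 Revenue Implications of Pooled Feedback

### 4.1 How Much Can the Seller Extract?

For $r\ge2$, the *logarithmic design* has $B=\{0,1,\dots,2r\}$, pooled feedback, and $r$ equally likely formats. The highest bid wins, with ties going to the lowest index. In format $k$ the winner's price is
$$P_i^k(b)=\begin{cases}0&\text{if }\max_{j\ne i}b_j<k,\\[2pt] \log_r\max\{b_i-k,1\}&\text{otherwise.}\end{cases}$$
Each format is deterministic and monotone.

Call a bid $b$ *admissible* for value $v$ in format $k$ if $k\le b\le k+r^v$. Any other bid earns at most $v$ when all rivals bid below $k$, and earns nothing otherwise. The bid $k+1$ earns $v$ whenever all rivals bid at most $k$. Thus every inadmissible bid is weakly dominated when $v>0$.

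**Theorem 1.** *For every $n\ge2$ and all distributions $F_1,\dots,F_n$ on $[0,1]$, the logarithmic design has an equilibrium in admissible bids. In every such equilibrium, expected revenue is at least*
$$R^F-\frac{12n}{\ln r}.$$
*Hence the supremum of revenue over deterministic monotone designs is $R^F$.*

Against a flat bid distribution, a bidder would choose his offset $x=b-k$ to maximize $x(v-\log_rx)$. Ignoring rounding, he would pay $v-1/\ln r$. The equilibrium distribution need not be flat, and we do not compute it. The proof instead uses the fact that, for any distribution, few formats lie in very crowded intervals and few bids lie in very sparse ones.

### 4.2 How Many Formats Does She Need?

With two bidders and no lotteries, the logarithmic rate cannot be improved. The next result gives its exact coefficient.

**Theorem 2.** *If $n=2$, then*
$$\lim_{r\to\infty}(\ln r)\,L^{\rm det}(r)=\kappa:=\Bigl(\int_0^1\sqrt{f_1F_2}\Bigr)^2+\Bigl(\int_0^1\sqrt{f_2F_1}\Bigr)^2.$$

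For uniform values, $\kappa=8/9$. The design of Section 3 achieves the coefficient with suitable scores. There, a winner's rent is approximately the reciprocal of the growth rate of $W$, and $\ln W$ can grow by about $\ln r$ in total. The seller does best to distribute this growth in proportion to $\sqrt{f_iF_j}$.

Lotteries, nonmonotone rules, and additional bidders all give polynomial rates.

**Theorem 3.** *The following hold for $r\ge2$, with positive constants depending only on $n$ and the prior, and also on $\varepsilon$ where indicated.*

1. *For every $n\ge2$, $\;c\,r^{-(n-1)}\le L^{\rm all}(r)\le C\,r^{-(n-1)}$.*
2. *For $n=2$, $\;c\,r^{-1/2}\le L^{\rm mon}(r)\le C\,r^{-1/2}$.*
3. *For $n\ge3$ and every $\varepsilon>0$, $\;c_\varepsilon\,r^{-(n-2)-\varepsilon}\le L^{\rm mon}(r)\le L^{\rm det}(r)\le C\,r^{-(n-2)}$.*

The lower bounds come from the right to quit. If one type often pays nearly his value, a slightly lower type can copy his bid and reject those prices. To deter this, the perceived probability of trade must rise quickly with the value. Monotonicity limits how far it can rise.

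## 5 Pricing Rules That Protect Bidders

The logarithmic design uses the winner's bid to set the price and his rivals' bids to waive it. Both kinds of dependence are needed.

**Definition 3.** A monotone format has *simple pricing* if each bidder's price, on the profiles where he may win, depends only on his own bid or only on rival bids.

This class includes first-price and second-price auctions with reserves, handicaps, and increasing rescalings of bids.

**Proposition 2.** *There is $c>0$, depending only on $n$ and the prior, such that every equilibrium of every design whose formats all have simple pricing has shortfall at least $c$.*

## 6 Concluding Discussion

Accurate feedback, monotone rules, and the right to quit do not guarantee bidders any positive share of the surplus. Keeping revenue away from the full surplus requires something more, such as a limit on the number of formats or a restriction to simple pricing.

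We have not found the optimal design for a fixed number of formats. In part 3 of Theorem 3 we determine the exponent but not the exact order. Finally, as in Jehiel (2011), bidders do not test the disclosed data against their own experience. A bidder who did so might eventually notice that his price is never waived.

## References

Becker, G., M. DeGroot, and J. Marschak (1964): "Measuring Utility by a Single-Response Sequential Method," *Behavioral Science*, 9, 226–232.

Braverman, M., J. Mao, J. Schneider, and S. M. Weinberg (2018): "Selling to a No-Regret Buyer," *ACM Conference on Economics and Computation*; arXiv:1711.09176.

Cai, L., S. M. Weinberg, E. Wildenhain, and S. Zhang (2023): "Selling to Multiple No-Regret Buyers," arXiv:2307.04175.

Compte, O., and P. Jehiel (2009): "Veto Constraint in Mechanism Design: Inefficiency with Correlated Types," *American Economic Journal: Microeconomics*, 1, 182–206.

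Crémer, J., and R. McLean (1988): "Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions," *Econometrica*, 56, 1247–1257.

Eliaz, K., and R. Spiegler (2006): "Contracting with Diversely Naive Agents," *Review of Economic Studies*, 73, 689–714.

Esponda, I. (2008): "Information Feedback in First Price Auctions," *RAND Journal of Economics*, 39, 491–508.

Giordano, F. (2026): "Coordination Mechanisms with Partially Specified Probabilities," arXiv:2605.07469.

Hardy, G. H., and J. E. Littlewood (1930): "A Maximal Theorem with Function-Theoretic Applications," *Acta Mathematica*, 54, 81–116.

Jehiel, P. (2005): "Analogy-Based Expectation Equilibrium," *Journal of Economic Theory*, 123, 81–104.

Jehiel, P. (2011): "Manipulative Auction Design," *Theoretical Economics*, 6, 185–217.

Lu, L., and C. Zhang (2026): "Payment Design under Belief Disagreement: Rent Placement, Bid Resolution, and Auction Choice," arXiv:2610.05650.

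Milgrom, P., and R. Weber (1985): "Distributional Strategies for Games with Incomplete Information," *Mathematics of Operations Research*, 10, 619–632.

Myerson, R. (1981): "Optimal Auction Design," *Mathematics of Operations Research*, 6, 58–73.

# Appendix

## A Proofs

### A.1 Proof of Proposition 1

*Part 1.* For $0<t\le1$, $p(t)$ is the perceived mean of the rival's score conditional on its lying in $[0,t]$. So $p$ is nondecreasing with $0\le p(t)\le t$, and the formats are monotone. A score $t\in[0,1]$ gives type $v$ the perceived payoff
$$v\,G_j([0,k))+\Bigl[(v-t)W(t)+\int_0^tW(u)\,du\Bigr]^+.$$
This is maximized at $t=v$ because $W$ is nondecreasing. A score outside $[0,1]$ earns at most the first term.

*Part 2.* We prove a more general estimate for later use. Let $z_j=e^{A\Phi_j}-1$ on $[0,1]$, where $A>0$ and $\Phi_j$ is continuously differentiable with $\Phi_j(0)=0$, $\Phi_j(1)=1$, and $\Phi_j'\ge\beta>0$. Put $D=e^A-1$.

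All but at most $2e^A$ formats satisfy $D+1\le k\le r-D$. For such $k$, the number $rW(t)$ is the expected number of integers in a random subinterval of $[1,r]$ of length $z_j(t)$. Therefore
$$e^{A\Phi_j(t)}-2\le rW(t)\le e^{A\Phi_j(t)}.\tag{1}$$
If $e^{A\Phi_j(v)}\ge4$, the winner's rent is at most $2\int_0^ve^{-A\beta(v-u)}du\le2/(A\beta)$. Otherwise it is at most $v\le(\ln4)/(A\beta)$. The shortfall is thus at most $2/(A\beta)+2e^A/r$. Take $\Phi_j(t)=t$ and $A=\frac12\ln r$. ∎

### A.2 Proof of Theorem 1

**Lemma A.1.** *Suppose $B$ is finite. For each bidder and format, fix a closed set of admissible value–bid pairs that contains a bid for every value. There is a strategy profile in which bids are almost surely admissible and optimal among admissible bids.*

*Proof.* Use distributional strategies, as in Milgrom and Weber (1985). The probability measures on an admissible set with first marginal $F_i$ form a nonempty, convex, weakly compact set. Beliefs depend continuously on these measures. Expected perceived payoff is jointly continuous in the bidder's measure and his beliefs, and is linear in the former. The Kakutani–Fan–Glicksberg theorem gives a fixed point of the best-response correspondence. Since $B$ is finite, optimal admissible bids can be selected measurably. Maximizing the expectation therefore implies optimality almost surely. ∎

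In the logarithmic design, inadmissible bids never do better than $k+1$. So Lemma A.1 gives an equilibrium.

For a distribution $H$ on $B$, let $M_H(b)$ and $m_H(b)$ be the largest and smallest values of $|B|H(I)/|I|$ over integer intervals $I\subseteq B$ containing $b$. Taking $I=B$ shows that $m_H\le1\le M_H$. The next lemma is the usual covering argument for the maximal inequality of Hardy and Littlewood (1930).

**Lemma A.2.** *For $c>0$, we have $H\{m_H<c\}\le2c$ and $|\{M_H>1/c\}|\le2c|B|$.*

*Proof.* Cover either set by intervals witnessing its defining inequality, and take a minimal subcover. Each point lies in at most two of its intervals. In the first case, $\sum H(I)\le c\sum|I|/|B|\le2c$. In the second, $\sum|I|\le c|B|\sum H(I)\le2c|B|$. ∎

Fix an equilibrium in admissible bids and put $\bar G=\frac1n\sum_jG_j$. For a realization of the format, values, and bids, let $i$ be a bidder with the highest value. Define
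$$z=r^{v_i},\qquad x=\max\{b_i-K,1\},\qquad X=\max\{\max_jb_j-K,1\}.$$
All bids are admissible, so the winner buys at the price $\log_rX$. The realized shortfall is $\ln(z/X)/\ln r$. We claim that, almost surely,
$$\ln\frac zX\le2\ln\frac{12n\,M_{\bar G}(K)}{m_{G_1}(b_1)\,m_{G_2}(b_2)\prod_{l=1}^nG_l([0,b_l])}.\tag{2}$$

This is immediate if $z\le4X$. Otherwise let $x'=\lfloor z/2\rfloor$, so that $x'>z/4>X$. The interval $I=\{K,\dots,K+x'-1\}$ contains every realized bid.

Let $w(y)$ be $i$'s perceived probability of winning with the bid $K+y$ while some rival bids at least $K$. Up to an additive constant, an admissible bid $K+y$ gives him $w(y)\ln(z/\max\{y,1\})/\ln r$. A union bound gives
$$w(b_i-K)\le n\bar G(\{K,\dots,K+x\})\le\frac{2nx\,M_{\bar G}(K)}{|B|}.$$
For a rival $j\in\{1,2\}\setminus\{i\}$,
$$w(x')\ge G_j(I)\prod_{l\ne i,j}G_l([0,b_l])\ge\frac{z\,m_{G_j}(b_j)}{4|B|}\prod_{l=1}^nG_l([0,b_l]).$$
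Optimality requires $w(b_i-K)\ln(z/x)\ge w(x')\ln2$. Now use $\ln(z/x)\le\sqrt{z/x}$ and $8/\ln2<12$. It follows that $\sqrt{z/x}$ is at most the fraction on the right of (2). Since $X\ge x$, the claim holds.

If $Y\ge0$ and $\Pr(Y>t)\le Ce^{-t}$ with $C\ge1$, then $\mathbb EY\le1+\ln C$. The bid $b_j$ has law $G_j$, and $K$ is uniform on $r\ge2|B|/5$ points. Lemma A.2 therefore gives
$$\mathbb E[\ln M_{\bar G}(K)]\le1+\ln5,\qquad\mathbb E[-\ln m_{G_j}(b_j)]\le1+\ln2.$$
Every distribution $H$ on $[0,\infty)$ satisfies $H\{b:H([0,b])\le c\}\le c$, and hence
$$\int-\ln H([0,b])\,dH(b)\le1.\tag{3}$$
The expectation of the right side of (2) is thus at most
$$2\bigl[\ln(12n)+3+\ln20+n\bigr]\le12n.\qquad∎$$

### A.3 Notation for the Lower Bounds

Fix an equilibrium and a format with frequency $\lambda$, and drop the format's superscript. Conditional on the format, the pairs $\omega_j=(v_j,b_j)$ are independent. Define
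$$\Delta(\omega)=\max_jv_j-\sum_j\varphi_j(b)P_j(b)\mathbf 1\{P_j(b)\le v_j\}\ge0,\qquad\ell=\mathbb E\Delta.$$
The shortfall of the design is the frequency-weighted average of $\ell$ over its formats.

In the lower bounds, $G_j$ denotes bidder 1's belief about $j$, and $G=\bigotimes_{j\ge2}G_j$. The frequencies in a class sum to at most $n$, so
$$G_j\ge\theta\mu_j,\qquad\theta:=\lambda/n.\tag{4}$$
Let $u$ be bidder 1's perceived payoff, and put $U(v)=\sup_bu(v,b)$ for $v\in\mathbb R$. This function is convex and 1-Lipschitz. His perceived probability of buying is
$$q(v,b)=\int\varphi_1(b,x)\mathbf 1\{P_1(b,x)\le v\}\,dG(x).$$
It is a subgradient of $u(\cdot,b)$ at $v$, and so of $U$ at $v$ whenever $b$ is optimal for $v$.

### A.4 Proof of Theorem 2

*Upper bound.* Use the construction in Section A.1 with $A=\ln r-2\ln\ln r$. The formats to which (1) does not apply have total frequency $o(1/\ln r)$. In the other formats, $A$ times the rent is bounded by $2/\beta$. For fixed $v>0$ and large $A$, it is also bounded by
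$$\frac{A\int_0^ve^{A\Phi_j(u)}du}{e^{A\Phi_j(v)}-2},$$
which tends to $1/\Phi_j'(v)$. Dominated convergence yields
$$\limsup_{r\to\infty}\,(\ln r)L^{\rm det}(r)\le\int_0^1\frac{f_1F_2}{\Phi_2'}+\int_0^1\frac{f_2F_1}{\Phi_1'}.$$
Choose $\Phi_j'$ proportional to $\sqrt{f_iF_j}+\varepsilon$ and let $\varepsilon\downarrow0$.

*Lower bound.* Formats with frequency below $1/(r\ln r)$ have total frequency at most $1/\ln r$. It suffices to prove $\liminf\ell\ln r\ge\kappa$ along any sequence of deterministic monotone formats, each taken from an equilibrium of some design, with $\lambda\ge1/(r\ln r)$. We may assume $\ell\le\kappa/\ln r$.

Let $\Pi_i(v,b)$ be $i$'s true expected payoff from bidding $b$ at value $v$. Since $\Delta$ is at least the sum of the bidders' payoffs, $\ell\ge\mathbb E\Pi_1+\mathbb E\Pi_2$. We bound the first term. The second is symmetric.

**Step 1: thresholds.** Fix an integer $N\ge5$. Call $(v,b)$ *good* if $b$ is optimal for $v$ and
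$$\mathbb E_{\omega_2}\Delta((v,b),\omega_2)\le(\ln r)^{-1/2}.$$
By Markov's inequality, $\omega_1$ is good with probability tending to one. For large $r$, every interval of values of length $1/N$ therefore contains the value of a good pair.

For $1\le t<N$, let $a_t$ be a $(1-1/N)$-quantile of $b_2$ conditional on $v_2\le t/N$. Then
$$\Pr(b_2\le a_t)\ge(1-1/N)F_2(t/N).$$
The event $E_t=\{b_2\ge a_t,\ v_2\le t/N\}$ has probability at least $c_N:=F_2(1/N)/N$.

Take a good pair with $v\ge(t+1)/N$. On $E_t$, we have $\Delta\ge1/N$ unless bidder 1 buys. So for large $r$ he buys with probability at least $1/2$ conditional on $E_t$. By monotonicity he buys against every bid $x\le a_t$. The rent $\rho_t=v-P_1(b,a_t)$ then satisfies
$$0\le(1-1/N)F_2(t/N)\,\rho_t\le\Pi_1(v,b)\le(\ln r)^{-1/2}.\tag{5}$$

**Step 2: a differential inequality.** With $U'_+$ the right derivative, put
$$W(v)=U'_+(v)-G([0,a_1)),\qquad Y(v)=\int_{3/N}^vW.$$
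The function $W$ is nondecreasing. A good pair with value in $[2/N,3/N)$ shows, by Step 1 and (4), that $W\ge\theta c_N/2$ on $[3/N,1]$. Since $Y(1)\le1$,
$$\int_{4/N}^1\frac WY=\ln\frac{Y(1)}{Y(4/N)}\le\ln\frac{2N}{\theta c_N}\le(1+o(1))\ln r.\tag{6}$$

Now take a good pair $(v,b)$ with $v\in[(t+3)/N,(t+4)/N)$, where $1\le t\le N-4$. Another good pair, with value in $[(t+1)/N,(t+2)/N)$, shows that $W\ge G([a_1,a_t))$ on $[(t+2)/N,1]$. Hence $G([a_1,a_t))\le NY(v)$.

Type $3/N$ can bid $b$, so
$$\begin{aligned}Y(v)&\le u(v,b)-u(3/N,b)-(v-3/N)\,G([0,a_1))\\&\le\int_{x\ge a_1}\varphi_1(b,x)\bigl(v-P_1(b,x)\bigr)^+dG(x)\\&\le\rho_1G([a_1,a_t))+\rho_tW(v).\end{aligned}$$
The last line uses monotonicity of the price. Thus $\rho_t\ge(1-N\rho_1)Y(v)/W(v)$. By (5), $\rho_1\to0$ uniformly over these good pairs, and
$$\Pi_1(v,b)\ge(1-1/N-o(1))\,F_2(v-4/N)\,\frac{Y(v)}{W(v)}.$$

**Step 3: integration.** Let $\gamma(v)$ be the probability that $\omega_1$ is good conditional on $v_1=v$. The Cauchy–Schwarz inequality and (6) give
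$$(\ln r)\,\mathbb E\Pi_1\ge(1-1/N-o(1))\Bigl(\int_{4/N}^1\sqrt{\gamma(v)f_1(v)F_2(v-4/N)}\,dv\Bigr)^2.$$
As $r\to\infty$, $\gamma\to1$ in measure. Letting $N\to\infty$ afterwards proves the bound. ∎

### A.5 Proof of Theorem 3: Upper Bounds

Fix a large integer $m$ and let $\Gamma=\{0,1/m,\dots,1\}$. Bids are pairs $(k,t)\in\{1,\dots,r\}\times\Gamma$, ordered lexicographically and identified with integers. Feedback is pooled, and ties go to the lowest index.

In format $k$, the bids $(k,t)$ form the *band*. The *report* of a bid is $t$ within the band, $0$ below it, and $1$ above it. The admissible bids for value $v$ are the $(k,t)$ with $t\le v$. Let $t^*$ be the largest grid point not exceeding $v$.

If bids are admissible, each rival is perceived to bid below the band with probability $\Lambda_k=\sum_{k'<k}\lambda_{k'}$. He is perceived to bid in the band with probability $\lambda_k$, and then according to his true distribution in format $k$. In each design below, no inadmissible bid does better than $(k,t^*)$. Lemma A.1 therefore gives an equilibrium in admissible bids.

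When all bids are in the band, only the highest bidder can receive an offer, and his price is his report. This event contributes $w(t)(v-t)^+$ to the perceived payoff, where $w$ is nondecreasing and at most $\lambda_k^{n-1}$. Raising the report from $t$ to $t^*$ reduces that contribution by at most
$$\lambda_k^{n-1}(t^*-t).\tag{7}$$

The first two designs use a version of the procedure of Becker, DeGroot, and Marschak (1964). An *$\eta$-test*, for $0<\eta\le1$, offers the object after report $t$ with probability $y(t)=1-\eta+\eta t$. Its price is defined by $\pi(0)=0$ and
$$y(t)\pi(t)=\frac\eta m\sum_{u\in\Gamma,\ 0<u\le t}u.$$
This price is a running weighted average of grid points, so it is nondecreasing and at most $t$. The test is worth
$$\Bigl[(1-\eta)v+\frac\eta m\sum_{u\in\Gamma,\ 0<u\le t}(v-u)\Bigr]^+.$$
The report $t^*$ maximizes this expression, and a report $t<t^*$ loses at least $\frac\eta2(t^*-t)(t^*-t-1/m)$. Suppose the bidder's only other chance of buying is a test with perceived probability $\rho>0$. Comparison with (7) shows that an optimal admissible report satisfies
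$$v-t\le\frac{2\lambda_k^{n-1}}{\rho\eta}+\frac2m.\tag{8}$$

*Part 1.* Use equal frequencies. A bidder outside the band gets nothing. If all bids are in the band, the highest bidder wins and pays his report. Otherwise each bidder in the band is selected with probability $1/n$ for a $1$-test. Then $\rho=(1-r^{-(n-1)})/n\ge1/(2n)$. By (8), the shortfall is at most $4nr^{-(n-1)}+2/m$. Let $m\to\infty$.

*Part 2.* Use equal frequencies, and set $\eta=k^{-1/2}$ in format $k$. The highest bidder, with report $t$, is offered the object with probability $y(t)$. His price is $1$ if his own bid is above the band. Otherwise it is $t$ if the rival's bid is in the band, and $\pi(t)$ if it is below.

These formats are monotone. A bid below the band does no better than $(k,0)$, and a bid above it earns zero. For $k\ge2$ we have $\rho=(k-1)/r$. By (8), the shortfall in format $k$ is at most
$$\eta+\frac2{(k-1)\eta}+\frac2m\le\frac5{\sqrt k}+\frac2m.$$
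The final bound is trivial for $k=1$. Averaging and letting $m\to\infty$ gives $L^{\rm mon}(r)\le10/\sqrt r$.

*Part 3.* The highest bid always wins. The winner's price is his report if his bid is above the band or if no rival bid is below it. Otherwise his price is the report of the lowest bid with which he would have won.

Both pricing rules are nondecreasing, and the first gives the larger price. Raising bids can only switch from the second rule to the first. So the format is monotone. Under the second rule, $t^*$ is an optimal report against every rival profile. Bids outside the band are unprofitable as in Part 2.

Fix $k\ge2$. Let $\sigma$ be the essential supremum of value minus report, over all bidders in format $k$. Suppose $\sigma\ge16/m$, and put $\zeta=16(\lambda_k/\Lambda_k)^{n-2}$.

Consider a bidder with value $v$ and an optimal admissible report $t\ge v-\sigma$. For every rival $j$, we claim that
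$$\Pr\bigl(j\text{ beats the report }t\text{ and }t_j\le v-\sigma/8\bigr)\le\zeta.\tag{9}$$
Call this probability $Z$. Switching to $t^*$ costs at most $\lambda_k^{n-1}\sigma$ when all bids are in the band, and costs nothing otherwise. Suppose $j$ bids as in (9) and the other rivals bid below the band. The switch then turns a loss into a win at a price of at most $t_j+1/m\le v-\sigma/16$. This event has perceived probability $\lambda_k\Lambda_k^{n-2}Z$. Optimality gives (9).

Choose such a bidder and pair with $v-t>\sigma/2$, and let $J=[t+\sigma/8,t+\sigma/4]\subseteq[0,1]$. Take two of his rivals, $j$ and $l$. Their types in $J$ report at most $v-\sigma/8$. By (9), each of the events
$$A_j=\{v_j\in J,\ t_j\le t\},\qquad A_l=\{v_l\in J,\ t_l\le t\}$$
has probability at least $\underline f\sigma/8-\zeta$.

If that number is positive, consider the bids used with positive probability on these events. Take the lowest-ranked one, counting tie priority, and say it belongs to $j$. Some type in $J$ uses it optimally, with value minus report at most $\sigma$. That type loses to every bid used on $A_l$, and those reports are at least $\sigma/8$ below his value. Applying (9) to him gives $\Pr(A_l)\le\zeta$. In all cases, therefore,
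$$\sigma\le16\zeta/\underline f+16/m.$$

Choose $\lambda_k=(k^{n-1}-(k-1)^{n-1})/r^{n-1}$. Then $\lambda_k\le(n-1)k^{n-2}/r^{n-1}$, and $\lambda_k/\Lambda_k\le(n-1)2^{n-1}/k$ for $k\ge2$. The shortfall is at most
$$\lambda_1+\frac{256}{\underline f}\sum_{k=2}^r\lambda_k\Bigl(\frac{\lambda_k}{\Lambda_k}\Bigr)^{n-2}+\frac{16}m\le Cr^{-(n-2)}+\frac{16}m.$$
Let $m\to\infty$. ∎

### A.6 Proof of Theorem 3: Lower Bounds

Use the notation of Section A.3. Fix an integer $N\ge1$, put $s=1/(4N+1)$ and $c_0=(\underline fs)^{n-1}$, and define
$$T_t=[4ts,(4t+1)s]\quad(0\le t\le N),\qquad J_t=[(4t+2)s,(4t+3)s]\quad(0\le t<N).$$
Let $0<\delta\le s/16$, and write
$$Q(v,b)=\int\varphi_1(b,x)\mathbf 1\{v-\delta\le P_1(b,x)\le v\}\,dG(x).$$

**Lemma A.3.** *If $v_j$ exceeds every other value by at least $s$ and $\Delta(\omega)\le s\delta$, then $\varphi_j(b)\ge1-\delta$ and $v_j-\delta\le P_j(b)\le v_j$.*

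*Proof.* No other bidder pays more than $v_j-s$, so
$$\Delta\ge\varphi_j\bigl(v_j-P_j\mathbf 1\{P_j\le v_j\}\bigr)+(1-\varphi_j)s.$$
Thus $\varphi_j\ge1-\delta$, and the expression in the first parentheses is at most $2s\delta$. This is smaller than both $\delta$ and $s\le v_j$. ∎

**Lemma A.4.** *Let $S\ge0$ be a Borel function of $\omega_1$ with $\mathbb ES\le\underline fs^2\delta/4$. Each $J_t$ contains values $v^1<\dots<v^M$, with $M\ge2$ and spacing at least $2\delta$, that have optimal bids $b^h$ satisfying $S(v^h,b^h)\le s\delta/2$ and*
$$q(v^M,b^M)-q(v^1,b^1)\ge\frac s{32\delta}\min_hQ(v^h,b^h).\tag{10}$$

*Proof.* By Markov's inequality, $\Pr(S>s\delta/2)\le\underline fs/2$. So all values in $J_t$, outside a set of Lebesgue measure at most $s/2$, have an optimal bid with $S\le s\delta/2$. A maximal $2\delta$-separated set of these values has $M\ge s/(8\delta)\ge2$ points. In particular, $M-1\ge s/(16\delta)$.

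Let $(v',b')$ and $(v,b)$ be consecutive pairs. Then
$$\begin{aligned}(v-v')\,q(v',b')&\le U(v)-U(v')\le u(v,b)-u(v',b)\\&\le(v-v')\bigl(q(v,b)-Q(v,b)\bigr)+\delta Q(v,b).\end{aligned}$$
The last inequality holds because, at prices in $[v-\delta,v]$, type $v$ earns at most $\delta$ and type $v'$ quits. Since $v-v'\ge2\delta$, we get $q(v,b)-q(v',b')\ge Q(v,b)/2$. Sum over consecutive pairs. ∎

Formats with $\lambda\ge1/(2r)$ have total frequency at least $1/2$. It suffices to bound $\ell$ in each of them, so assume $\theta\ge1/(2nr)$.

In each application below, $\mathbb ES\le C_1\ell$ for a constant $C_1$ depending only on $n$, $N$, and $\underline f$. We take an arbitrary $\delta>4C_1\ell/(\underline fs^2)$ and bound $\delta$ from below. If $\delta>s/16$, there is nothing to prove.

*Part 1.* Take $N=1$. Let $S(\omega_1)$ be the expectation of $\Delta$ conditional on all rival values lying in $T_0$. That event has probability at least $c_0$, so $\mathbb ES\le\ell/c_0$. For each pair that Lemma A.4 supplies in $J_0$, we have $\Delta\le s\delta$ with conditional probability at least $1/2$. Lemma A.3 and (4) give $Q\ge c_0\theta^{n-1}/4$. The left side of (10) is at most one, so $\delta\ge sc_0\theta^{n-1}/128$.

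*Parts 2 and 3.* Assume that the format is monotone.

**Step 1: reference bids.** For every rival $j$, independently draw two copies of $\omega_j$ conditional on $v_j\in T_0$, and one conditional on $v_j\in T_t$ for each $1\le t\le N$. A *reference profile* selects one of these pairs for each rival. Let $S(\omega_1)$ be the sum of $\Delta$ over all reference profiles. Averaged over the draws, $\mathbb ES$ is at most $(N+2)^{n-1}\ell/c_0$.

Represent $j$'s two bids from $T_0$ as quantiles of independent uniform variables. With probability $9/16$, these variables differ by at least $1/4$. The closed interval between the two bids then has $\mu_j$-measure at least $\underline fs/4$. We can therefore fix draws for which this holds for all rivals and
$$\mathbb ES\le2^{n-1}(N+2)^{n-1}\ell/c_0.$$

Let $a_j$ be the smaller of $j$'s two bids from $T_0$. Let $c_j^t$ be his largest reference bid from $T_0,\dots,T_t$. The vectors $a$ and $c^t$ are the bids of reference profiles. By (4),
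$$e_j^t:=G_j([a_j,c_j^t])\ge\theta':=\theta\underline fs/4.$$

**Step 2: consequences of monotonicity.** Let $(v,b)$ be a pair supplied by Lemma A.4 in $J_t$. For any vector $x$ of rival bids:

- (i) If $x\le c^t$, then $\varphi_1(b,x)\ge1-\delta$ and $P_1(b,x)\le v$.
- (ii) If $a\le x\le c^t$, then $P_1(b,x)\ge v-\delta$.
- (iii) If $x_j>c_j^{t+1}$ for some $j$, then $\varphi_1(b,x)\le\delta$.

The first two statements follow from Lemma A.3 at $c^t$ and at $a$.

For (iii), let $y$ be the bids of the reference profile in which $j$ uses his pair from $T_{t+1}$ and every other rival $l$ uses his pair from $T_0$ with bid $a_l$. Lemma A.3 gives $\varphi_j(b,y)\ge1-\delta$. The coordinatewise minimum $x\wedge y$ has $j$th coordinate $y_j$. Hence
$$\varphi_1(b,x)\le\varphi_1(b,x\wedge y)\le1-\varphi_j(b,x\wedge y)\le1-\varphi_j(b,y)\le\delta.$$

These statements imply $Q(v,b)\ge\frac12\prod_{j\ge2}e_j^t$ and
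$$G\{x\le a\}-\delta\le q(v,b)\le G\{x\le c^{t+1}\}+\delta.$$
The two probabilities in this display differ by at most $\sum_{j\ge2}e_j^{t+1}$. Substituting in (10) gives
$$\prod_{j\ge2}e_j^t\le\frac{64\delta}s\Bigl(\sum_{j\ge2}e_j^{t+1}+2\delta\Bigr),\qquad0\le t<N.\tag{11}$$

**Step 3: iteration.** For $n=2$, take $N=2$. Inequality (11) at $t=1$ gives $e_2^1\le C\delta$. At $t=0$ it then gives $\theta'\le e_2^0\le C'\delta^2$. Thus $\delta\ge cr^{-1/2}$.

For $n\ge3$, take $N\ge1/\varepsilon$. If $\delta\ge\theta'$, the required bound already holds. Otherwise put $\bar e_t=\max_je_j^t\in[\theta',1]$. By (11),
$$(\theta')^{n-2}\,\bar e_t\le\frac{64(n+1)\delta}s\,\bar e_{t+1}.$$
Multiplying these $N$ inequalities gives
$$\delta\ge\frac s{64(n+1)}\,(\theta')^{\,n-2+1/N}.\qquad∎$$

### A.7 Proof of Proposition 2

For each format, put
$$h_k=\sum_{j\ge2}\int-\ln G_{1j}^k([0,b])\,d\mu_j^k(b).$$
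Apply (3) to the aggregate distribution of each class in bidder 1's partition. The frequencies of all bidder–format pairs sum to $n$, so $\sum_k\lambda_kh_k\le n$. Formats with $h_k\le2n$ therefore have total frequency at least $1/2$. Fix one of them, and use the notation of Section A.6 with $N=1$. Lemmas A.3 and A.4 do not require a bound on its frequency.

Draw one pair for each rival conditional on $T_0$. Let $a$ be the vector of their bids, and let $S(\omega_1)$ be the value of $\Delta$ against these pairs. By Markov's inequality, some draw satisfies both
$$\mathbb ES\le3\ell/c_0\qquad\text{and}\qquad G\{x\le a\}\ge e^{-6n/c_0}.$$
Take any $\delta>12\ell/(c_0\underline fs^2)$, and suppose $\delta\le s/16$. By Lemma A.3, each pair supplied by Lemma A.4 in $J_0$ has
$$\varphi_1(b^h,a)\ge\tfrac12,\qquad P_1(b^h,a)\in[v^h-\delta,v^h].$$
These price intervals are disjoint, so bidder 1's price cannot depend on rival bids alone.

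It must therefore depend only on his own bid. The same price then applies against every $x\le a$, which gives $Q(v^h,b^h)\ge\frac12e^{-6n/c_0}$. By (10), $\delta\ge se^{-6n/c_0}/64$.

So $\ell$ is bounded below by a positive constant depending only on $n$ and $\underline f$, in formats of total frequency at least $1/2$. ∎
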